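\documentclass[11pt]{article}

\usepackage{amssymb,amsmath,amsthm,booktabs,array}
\usepackage[letterpaper,margin=1in]{geometry}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue,urlcolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\norm}[1]{\lVert#1\rVert}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\cost}{cost}
\newcolumntype{P}[1]{>{\raggedright\arraybackslash}p{#1}}

\title{Optimal Euclidean Metric Compression\\ from a Minimum Spanning Tree}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Indyk and Wagner (SIAM J.~Comput.~2022) proved that $\Theta(\epsilon^{-2}n\log n+n\log\log\Phi)$ bits are necessary and sufficient to store the distances among $n$ Euclidean points of aspect ratio $\Phi$ with relative error $\epsilon$. We give a short, elementary proof of this theorem, including its running times, which we slightly improve.

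After a random projection and a random shift, each edge of a minimum spanning tree records the binary digits of its two endpoints, omitting their common prefix and the digits finer than the length of the edge. A geometric series bounds the size, and a telescoping sum answers the queries.
\end{abstract}

\section{Introduction}

Many algorithms consult a high-dimensional dataset only through the distances between its points, and are content with approximate values. It is then natural to discard the points and keep a short summary from which the distances can be read.

The classical summary is a random projection to dimension $O(\epsilon^{-2}\log n)$~\cite{JL84}. Its coordinates must be precise enough for the closest pair and wide enough for the farthest one, so the number of bits in each of them grows with the range of the distances. Indyk and Wagner~\cite{IW17,IW22} showed that this growth can be avoided: a constant number of bits per coordinate is enough, together with one scale per point. Their proof builds a data structure with several layers and then adds a randomized correction to it. A simpler construction is known~\cite{IRW17}, but its size is not optimal, and we know of no other proof of the optimal bound. In this paper we derive that bound from a one-dimensional fact about binary expansions.

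\subsection{Problem definition}

We use the formulation of~\cite{IW22}. Throughout, $n\geq2$, $\Phi\geq2$, $0<\epsilon<1$, and $\log$ is to base $2$.

\begin{definition}[metric sketching]
An instance of \emph{$\ell_p$-metric sketching} consists of points $x_1,\ldots,x_n\in\R^d$ whose distances $\delta_{ij}=\norm{x_i-x_j}_p$, $i\neq j$, lie in $[1,\Phi]$. A \emph{sketching algorithm}, possibly randomized, maps the instance to a bitstring, the \emph{sketch}. A deterministic \emph{estimation algorithm} maps the sketch and a pair $i,j$ to a number $\widetilde E_{ij}$. The sketch is \emph{correct} if $|\widetilde E_{ij}-\delta_{ij}|\leq\epsilon\delta_{ij}$ for all pairs.
\end{definition}

As in~\cite{IW22}, an arithmetic operation on a coordinate takes unit time. Specifically, we work with words of $\Theta(\log(nd\Phi/\epsilon))$ bits and the usual operations on them, including shifts and finding the leading bit. The sketching algorithm may also compute with real numbers, take floors, and sample uniform and Gaussian variables.

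\subsection{Our results}

We prove the main theorem of~\cite{IW22} in the following form.

\begin{theorem}[Euclidean metric compression]\label{thm:main}
Consider $\ell_2$-metric sketching.
\begin{itemize}
\item[(a)] For every constant $0<\alpha<1$, there is a scheme with
\begin{align*}
&\text{sketch size} && O(\alpha^{-1}\epsilon^{-2}n\log n+n\log\log\Phi),\\
&\text{sketching time} && O(n^{1+\alpha}\log\Phi+nd\log d+\epsilon^{-2}n\log n),\\
&\text{estimation time} && O(\epsilon^{-2}\log n\log\Phi).
\end{align*}
These bounds always hold, and the sketch is correct with probability $1-O(1/n)$.
\item[(b)] Let $\gamma,\kappa>0$ be constants, and let $\epsilon_0=\epsilon_0(\kappa)>0$ be small enough. If $n^{-1/2+\gamma}\leq\epsilon\leq\epsilon_0$ and $d\geq\kappa\epsilon^{-2}\log n$, then every scheme uses $\Omega(\epsilon^{-2}n\log n+n\log\log\Phi)$ bits.
\end{itemize}
\end{theorem}

Part (a) is slightly stronger than~\cite[Theorem 1.1]{IW22}. There, the size has a factor $\alpha^{-1}\log(1/\alpha)$ as $\alpha\to0$, the last term of the sketching time is $\epsilon^{-2}n\min\{d\log n,\log^3n\}$, and the estimation time has $\log(\epsilon^{-1}\Phi\log n)$ in place of $\log\Phi$. The range of $\epsilon$ in part (b) is the one assumed in the proof in~\cite{IW22}. Some such restriction is needed, as the next theorem shows when $\epsilon$ is very small.

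\begin{theorem}[$\ell_p$-metric compression]\label{thm:lp}
For $1\leq p\leq\infty$ and $\epsilon\leq1/2$, there is an $\ell_p$-metric sketching scheme with $O(nd\log(1/\epsilon)+n\log n+n\log\log\Phi)$ bits.
\end{theorem}

This is a byproduct of our proof, and concerns size only. It implies the upper bounds on size in~\cite[Theorems 1.2 and 1.3]{IW22}, since every $n$-point metric embeds isometrically into $\ell_\infty^n$.

\subsection{Additional related work}

\begin{table}[t]
\centering\small
\renewcommand{\arraystretch}{1.3}
\begin{tabular}{P{3.1cm}P{6.9cm}P{5cm}}
\toprule
Task & Proof in~\cite{IW22} & This paper\\
\midrule
Organizing the scales & Cluster hierarchy, bound on the sum of diameters, path compression, subtrees & Minimum spanning tree (Lemma~\ref{lmm:mst})\\
Counting bits & Grid nets of high-dimensional balls, with a precision for each node & Geometric series in one dimension (Lemma~\ref{lmm:code})\\
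Controlling the error & Centers, ingresses, ingress ordering, inductively defined surrogates & Telescoping sum (Lemma~\ref{lmm:path})\\
Removing the factor $\log(1/\epsilon)$ & Two kinds of augmentation, and a second induction for probabilistic surrogates & Two copies of the same annotation (Lemma~\ref{lmm:variance})\\
Cited tools & Dimension reduction and its fast version, approximate connected components, near-optimal locality-sensitive hashing & Textbook probability inequalities\\
\bottomrule
\end{tabular}
\caption{The ingredients of the two proofs of the upper bound.}
\label{tbl:compare}
\end{table}

\paragraph{Sketching with relative error.}
Table~\ref{tbl:compare} compares our proof with that of~\cite{IW22}. We use none of their lemmas, but we keep several of their ideas: describing a point relative to a nearby one, estimating by an inner product of two independent roundings, storing landmarks to speed up queries, and hashing to speed up the construction. Their clusters are the components of a minimum spanning tree cut at dyadic thresholds. Our lower bound is theirs with small adjustments, so our contribution is the proof of part (a).

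The closest simplification is QuadSketch, due to Indyk, Razenshteyn and Wagner~\cite{IRW17}. It also shifts the points at random and omits binary digits, in its case by pruning a quadtree. Its analysis needs points to stay away from cell boundaries in all coordinates at once, and it loses a factor of $O(\log\log n+\log(1/\epsilon))$ in size when $\Phi=n^{O(1)}$. We let edges cross cell boundaries, and pay only in the coordinates where they do. For schemes that encode each point separately, which cannot reach the optimal size, see~\cite{LR24}.

\paragraph{Sketching with additive error.}
Alon and Klartag~\cite{AK17} used randomized rounding to sketch inner products in the unit ball up to additive error $\epsilon$. Jain~\cite{Jain26} recently determined the optimal size for that problem in the remaining range of parameters. Jacques and Cambareri~\cite{JC17} studied random projections quantized with two independent shifts. Our estimator is essentially theirs, applied at a resolution that depends on the query.

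\paragraph{Standard tools.}
Bookstein and Klein~\cite{BK91} compressed bit vectors losslessly by storing differences along a minimum spanning tree. The bottleneck property of such trees goes back at least to Hu~\cite{Hu61}. Charging an edge for the randomly shifted dyadic boundaries it crosses is familiar from Arora~\cite{Arora98}. We reduce dimension by CountSketch with a median of repetitions~\cite{AMS99,CCF02,TZ12}. Our fast construction uses the hash functions of Datar et al.~\cite{DIIM04}, and finds nearly equal strings by sorting on subsets of positions, as in~\cite{MJD07}. Hashing was used to build approximate spanning trees in~\cite{HIM12}. We prove what we need from each of these.

\subsection{Technical overview}

Suppose each edge of a spanning tree stores a rounded displacement between its endpoints. Then rounding errors accumulate along paths. Suppose instead that all points are rounded to one grid, and each edge stores the exact displacement between its rounded endpoints. Then sums along paths telescope, and nothing accumulates. The difficulty is that different pairs of points call for different grids.

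We therefore let an edge store its displacement for \emph{every} dyadic grid whose side is at least about the length of the edge. This is cheap. If the grids are randomly shifted, a grid $2^s$ times coarser than the edge separates its endpoints in a given coordinate with probability $O(2^{-s})$, so all the grids together take $O(1)$ expected bits per coordinate.

It is also sufficient. In a minimum spanning tree, no edge on the path from $i$ to $j$ is longer than $\delta_{ij}$. Hence all edges of the path know their displacements in a common grid of side at most $\delta_{ij}$. Their sum is an unbiased estimate of the displacement between $i$ and $j$, with error at most $\delta_{ij}$ in each coordinate. We scale the random projection so that each coordinate of this displacement itself has root mean square $\delta_{ij}$. Rounding then increases the variance bound of the usual distance estimator by only a constant factor.

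\subsection{Paper organization}

Section~\ref{sec:prelims} proves two standard facts. Section~\ref{sec:tree} describes the data structure, and Section~\ref{sec:euclid} uses it to prove Theorem~\ref{thm:main}(a). Sections~\ref{sec:lp} and~\ref{sec:lower} prove Theorem~\ref{thm:lp} and Theorem~\ref{thm:main}(b).

\section{Preliminaries}\label{sec:prelims}

We write $z(t)$ for coordinate $t$ of a vector $z$. A norm without a subscript is Euclidean.

\subsection{CountSketch}

Choose $h(1),\ldots,h(d)\in[k]$ and $\xi_1,\ldots,\xi_d\in\{\pm1\}$ uniformly and independently. Define a linear map $S:\R^d\to\R^k$, computable in time $O(d+k)$, by
\[ (Sz)(t)=\sqrt k\sum_{r:\,h(r)=t}\xi_r\,z(r). \]

\begin{lemma}\label{lmm:cs}
For all $z\in\R^d$ and $t\in[k]$, we have $\E[(Sz)(t)^2]=\norm z^2$ and $\Var\big(\frac1k\norm{Sz}^2\big)\leq\frac2k\norm z^4$.
\end{lemma}
\begin{proof}
The first identity holds since mixed terms have mean zero and $\Pr[h(r)=t]=1/k$. Next,
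\[ \tfrac1k\norm{Sz}^2-\norm z^2=2\sum_{r<r'}\mathbf 1[h(r)=h(r')]\,\xi_r\xi_{r'}\,z(r)z(r'). \]
The summands are centered and uncorrelated, so the variance is $\frac4k\sum_{r<r'}z(r)^2z(r')^2\leq\frac2k\norm z^4$.
\end{proof}

\subsection{Shifted grids}

Fix an integer $L\geq0$ and a uniformly random \emph{shift} $\sigma\in[0,2^L)$. For $a\in[0,2^L]$ and an integer $\ell\geq0$, let
\[ [a]_\ell=2^\ell\big\lfloor(a+\sigma)/2^\ell\big\rfloor . \]
This is $a+\sigma$ with its binary digits of weight less than $2^\ell$ set to zero. The same shift serves all $\ell$.

\begin{lemma}\label{lmm:grid}
Let $a,a'\in[0,2^L]$.
\begin{itemize}
\item[(i)] If $\ell\leq L$, then $[a]_\ell-[a']_\ell$ has expectation $a-a'$, and differs from $a-a'$ by less than $2^\ell$.
\item[(ii)] For every $\ell$, we have $\Pr\big[[a]_\ell\neq[a']_\ell\big]\leq|a-a'|/2^\ell$.
\end{itemize}
\end{lemma}
\begin{proof}
If $\ell\leq L$, each of the remainders $a+\sigma-[a]_\ell$ and $a'+\sigma-[a']_\ell$ is uniform in $[0,2^\ell)$. Subtracting them gives (i). For $a\geq a'$, the two roundings differ only if the first remainder is less than $a-a'$, which gives (ii). If $\ell>L$, both roundings are zero.
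\end{proof}

\section{The annotated spanning tree}\label{sec:tree}

In this section the numbers $\delta_{ij}\in[1,\Phi]$ may be the distances of any metric on $[n]$.

\subsection{Tree construction}

All our graphs have vertex set $[n]$, and may have parallel edges. Every edge $e$ carries an integer \emph{level} $\ell(e)$ between $0$ and $\log\Phi$, which specifies the finest grid it will handle.

\begin{definition}
A graph is \emph{admissible} if every pair $i\neq j$ is joined by a path all of whose edges satisfy $2^{\ell(e)}\leq\delta_{ij}$. The \emph{stretch} of an edge $e=uv$ is $\rho(e)=\delta_{uv}/2^{\ell(e)}$. The \emph{cost} of a tree $T$ is $\cost(T)=\sum_{e\in T}\log(2+\rho(e))$.
\end{definition}

\begin{lemma}\label{lmm:mst}
If $G$ is admissible, then so is every minimum spanning tree $T$ of $G$ with respect to the levels. In particular, there is an admissible tree with all stretches below $2$, and hence with cost at most $2n$.
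\end{lemma}
\begin{proof}
Let $e$ be on the path from $i$ to $j$ in $T$. The two components of $T-e$ separate $i$ from $j$, so $G$ has an edge $f$ between them with $2^{\ell(f)}\leq\delta_{ij}$. Since $T-e+f$ is a spanning tree, $\ell(e)\leq\ell(f)$. For the second statement, let $G$ be the complete graph with $\ell(uv)=\lfloor\log\delta_{uv}\rfloor$.
\end{proof}

\subsection{Edge annotations}

Let $a,a'\in[0,2^L]$ and let $0\leq\lambda\leq L$ be an integer. Write $a+\sigma$ and $a'+\sigma$ in binary, with $L+1$ digits before the point. Delete the digits of weight less than $2^\lambda$, and then delete the longest common prefix. Two strings $A,A'$ of the same length $m\geq0$ remain. For example, with $\lambda=2$,
\[
a+\sigma=1011\,\underbrace{0110}_{A}\,01.1\ldots,\qquad
a'+\sigma=1011\,\underbrace{1001}_{A'}\,11.0\ldots
\]
The \emph{level-$\lambda$ code} of $(a,a')$ is the string $1^m\,0\,A\,A'$. It is self-delimiting and has $3m+1$ bits. It can be written or parsed with $O(1)$ operations on $O(L)$-bit words.

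\begin{lemma}\label{lmm:code}
From the level-$\lambda$ code and any $\ell\geq\lambda$, one can compute $[a]_\ell-[a']_\ell$ in constant time. The expected length of the code is at most $13\log(2+|a-a'|/2^\lambda)$.
\end{lemma}
\begin{proof}
The common prefix cancels in the difference. So, reading $A$ and $A'$ as integers,
\[ [a]_\ell-[a']_\ell=2^\ell\Big(\big\lfloor A/2^{\ell-\lambda}\big\rfloor-\big\lfloor A'/2^{\ell-\lambda}\big\rfloor\Big). \]
Let $\rho=|a-a'|/2^\lambda$. For an integer $s\geq0$, we have $m>s$ exactly when $[a]_{\lambda+s}\neq[a']_{\lambda+s}$. By Lemma~\ref{lmm:grid}(ii),
\[ \E[m]=\sum_{s\geq0}\Pr[m>s]\leq\sum_{s\geq0}\min\{1,\rho2^{-s}\}\leq\lceil\log(1+\rho)\rceil+2 . \]
Hence $\E[3m+1]\leq3\log(1+\rho)+10\leq13\log(2+\rho)$.
\end{proof}

Now let $T$ be a spanning tree, rooted at vertex $1$, and let $y_1,\ldots,y_n\in\R^k$ be arbitrary. Translate these vectors into a cube $[0,2^L]^k$ with $L\geq\log\Phi$, and draw an independent shift for each of the $k$ coordinates. The \emph{annotation} of $T$ by $y_1,\ldots,y_n$ consists of the level-$\ell(e)$ code of $(y_u(t),y_v(t))$, for every edge $e=uv$ from a child to its parent and every $t\in[k]$. All edges use the same shifts, and the shifts are not stored.

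\subsection{Recovering displacements}

\begin{lemma}\label{lmm:path}
Let $T$ be admissible and let $i\neq j$. From the levels and codes on the path between $i$ and $j$, one can compute, in time $O(k)$ per edge, a vector $Z$ with independent coordinates such that
\[ \E[Z]=y_i-y_j\qquad\text{and}\qquad\norm{Z-(y_i-y_j)}_\infty\leq\delta_{ij}. \]
\end{lemma}
\begin{proof}
Let the path be $i=v_0,v_1,\ldots,v_r=j$, and let $\ell$ be the largest level on it. Then $2^\ell\leq\delta_{ij}\leq2^L$, and $\ell$ does not depend on the shifts. By Lemma~\ref{lmm:code}, we can compute every term of the sum
\[ Z(t):=\sum_{s=1}^r\Big([y_{v_{s-1}}(t)]_\ell-[y_{v_s}(t)]_\ell\Big)=[y_i(t)]_\ell-[y_j(t)]_\ell . \]
The right-hand side depends only on the shift of coordinate $t$. Now apply Lemma~\ref{lmm:grid}(i).
\end{proof}

\section{Euclidean metrics}\label{sec:euclid}

In this section we prove Theorem~\ref{thm:main}(a). Fix an admissible tree $T$ and a budget $B\geq n$ with $\cost(T)\leq B$. If running time is of no concern, take the tree of Lemma~\ref{lmm:mst} and $B=2n$. Let
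\[ k=\lceil40\epsilon^{-2}\rceil\qquad\text{and}\qquad R=\lceil24\ln n\rceil. \]

\subsection{The sketch}\label{sec:sketch}

We run $R$ independent \emph{rounds}. A round draws a CountSketch map $S:\R^d\to\R^k$, sets $y_i=Sx_i$, and annotates $T$ by $y_1,\ldots,y_n$ twice, with independent shifts. We may take $L=\lceil\log(\sqrt{kd}\,\Phi)\rceil$, since $\norm{Sz}_\infty\leq\sqrt{kd}\,\norm z$. If the two annotations have more than $208kB$ bits in total, the round is \emph{discarded}. The sketch consists of $T$, its levels, and the annotations of the rounds that are kept.

\begin{lemma}\label{lmm:discard}
Each round is discarded with probability at most $1/8$.
\end{lemma}
\begin{proof}
Fix an edge $e=uv$ and a coordinate $t$. Lemma~\ref{lmm:cs} gives $\E|y_u(t)-y_v(t)|\leq\delta_{uv}$. By Lemma~\ref{lmm:code} and the concavity of the logarithm, the corresponding code has expected length at most $13\log(2+\rho(e))$. So the round has expected length at most $26k\cost(T)\leq26kB$, and Markov's inequality applies.
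\end{proof}

\paragraph{Total sketch size.}
We write the codes of each edge, from all kept rounds, as one consecutive record. Each non-root vertex stores its parent, the level of the edge to the parent, and a pointer to the record of that edge. This takes $O(\log n+\log\log\Phi+\log(kRB))$ bits per vertex. A further $R$ bits mark the kept rounds. The records take at most $208kRB$ bits, so the total is
\begin{equation}\label{eq:size}
O(\epsilon^{-2}B\log n+n\log\log\Phi).
\end{equation}

\subsection{Distance estimation}\label{sec:estimation}

Fix $i\neq j$ and write $\delta=\delta_{ij}$. In a given round, let $Z,Z'$ be the vectors that Lemma~\ref{lmm:path} extracts from the two annotations, and let
\[ W=\tfrac1k\langle Z,Z'\rangle . \]
For the analysis, $W$ is defined whether or not the round is kept.

\begin{lemma}\label{lmm:variance}
$\E[W]=\delta^2$ and $\Var(W)\leq5\delta^4/k$.
\end{lemma}
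\begin{proof}
Let $z=S(x_i-x_j)$ and condition on $S$. By Lemma~\ref{lmm:path}, the $2k$ variables $Z(t),Z'(t)$ are independent, with mean $z(t)$ and second moment at most $z(t)^2+\delta^2$. Therefore $\E[W\mid S]=\frac1k\norm z^2$, and
\[ \Var(W\mid S)\leq\frac1{k^2}\sum_{t=1}^k\Big(\big(z(t)^2+\delta^2\big)^2-z(t)^4\Big)=\frac1{k^2}\sum_{t=1}^k\big(2\delta^2z(t)^2+\delta^4\big). \]
By Lemma~\ref{lmm:cs}, the conditional mean has expectation $\delta^2$ and variance at most $2\delta^4/k$, and the conditional variance has expectation at most $3\delta^4/k$. The sum of the last two bounds is an upper bound on $\Var(W)$.
\end{proof}

The estimation algorithm takes the value $\max\{W,0\}$ from each kept round and the value $0$ from each discarded round. It returns the square root of the median of these $R$ values.

By Chebyshev's inequality, $\Pr[|W-\delta^2|>\epsilon\delta^2]\leq5/(k\epsilon^2)\leq1/8$. Together with Lemma~\ref{lmm:discard}, each value lies in $[(1-\epsilon)\delta^2,(1+\epsilon)\delta^2]$ with probability at least $3/4$, independently of the others. By Hoeffding's inequality, more than half of them do, except with probability $e^{-R/8}\leq n^{-3}$. In that case the estimate is within $\epsilon\delta$ of $\delta$. A union bound over the pairs shows that the sketch is correct with probability at least $1-1/n$.

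With $B=2n$ in~\eqref{eq:size}, this proves that $O(\epsilon^{-2}n\log n+n\log\log\Phi)$ bits suffice.

\subsection{Running times}\label{sec:time}

Given $T$, the rounds take time $O(Rn(d+k))=O(nd\log n+\epsilon^{-2}n\log n)$. If $T$ has depth $D$, a query takes time $O(DkR)$: it finds the path by following parents from $i$ and $j$, scans the records on the path, and selects the median in linear time. It remains to build a shallow admissible tree of cost $O(n/\alpha)$ quickly. We first deal with the depth.

\begin{lemma}\label{lmm:shallow}
Any spanning tree $T$ can be turned in time $O(n\log n)$ into a spanning tree $T'$ of depth at most $2\lceil\log\Phi\rceil$, with $\cost(T')\leq\cost(T)+2n$. If $T$ is admissible, so is $T'$.
\end{lemma}
\begin{proof}
Let $K=\lceil\log\Phi\rceil$. Divide the non-root vertices into $K$ possibly empty classes by their depth modulo $K$, and call the vertices of a smallest class \emph{landmarks}. Add an edge of level $0$ from each landmark to the root. The new edges form a star of the lowest level, so the resulting graph has a minimum spanning tree $T'$ that contains them all, and Kruskal's algorithm finds one. Admissibility is preserved by Lemma~\ref{lmm:mst}. The new edges add at most $\frac nK\log(2+\Phi)\leq2n$ to the cost.

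Now walk in $T'$ from any vertex toward the root. The vertices visited before the first landmark or the root form a path in $T$. Their depths in $T$ form an interval that misses a residue modulo $K$, and each depth occurs at most twice. So there are at most $2K-2$ of them. From a landmark, the walk ends in one step.
\end{proof}

Next we replace the complete graph in Lemma~\ref{lmm:mst} by a sparse one. The cost is only logarithmic in the stretch, so a crude form of hashing is enough.

\begin{lemma}\label{lmm:fast}
Let $c=2^{2+12/\alpha}$. In time $O(n^{1+\alpha}\log\Phi+nd\log n)$, one can compute a graph with $O(n^{1+\alpha/2}\log\Phi)$ edges, listed by level, that with probability $1-O(1/n)$ is admissible and has all stretches below $2c^2$.
\end{lemma}
\begin{proof}
Let $b=\lceil\frac\alpha4\log n\rceil$, so that $\binom{2b}{b}\leq4^b\leq4n^{\alpha/2}$ and $(4/c)^b\leq n^{-3}$. Independently draw standard Gaussian vectors $g_1,\ldots,g_{2b}\in\R^d$ and uniform numbers $\theta_1,\ldots,\theta_{2b}\in[0,1)$. For each level $\ell$, let $w_\ell=c\,2^{\ell+1}$, and give point $i$ the \emph{signature}
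\[ \Big(\big\lfloor\langle g_t,x_i\rangle/w_\ell+\theta_t\big\rfloor\Big)_{t=1}^{2b}. \]
For each level $\ell$ and each set of $b$ positions, sort the points by their signatures restricted to these positions. Connect each group of points with equal restrictions by a path of edges of level $\ell$. The inner products are computed once, in time $O(ndb)$. There are $O(n^{\alpha/2}\log\Phi)$ sorts, each taking time $O(nb\log n)$ and producing fewer than $n$ edges.

Fix a pair $i,j$ at distance $\delta$. At a given level $\ell$, their signatures agree or disagree independently in the $2b$ positions. Since $\langle g_t,x_i-x_j\rangle\sim N(0,\delta^2)$, in each position
\[ \Pr[\text{disagree}]\leq\frac{\E|\langle g_t,x_i-x_j\rangle|}{w_\ell}\leq\frac{\delta}{w_\ell},\qquad
\Pr[\text{agree}]\leq\Pr\big[|\langle g_t,x_i-x_j\rangle|<w_\ell\big]\leq\frac{w_\ell}{\delta}. \]

At level $\ell=\lfloor\log\delta\rfloor$ we have $\delta/w_\ell\leq1/c$. So the probability of $b$ or more disagreements is at most $(4/c)^b\leq n^{-3}$. Otherwise $i$ and $j$ share a group, and are joined by a path of level $\ell$, as admissibility requires.

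An edge $ij$ of level $\ell$ needs $b$ agreements, so it appears with probability at most $(4w_\ell/\delta)^b$. Its stretch is at least $2c^2$ only if $w_\ell\leq\delta/c$. The sum of these probabilities over all such levels is a geometric series, bounded by $2(4/c)^b\leq2n^{-3}$. A union bound over the pairs finishes the proof.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}(a)]
Compute the graph of Lemma~\ref{lmm:fast}, and output an empty sketch if it is disconnected. Otherwise find a minimum spanning tree by Kruskal's algorithm, in time $O(\log n)$ per edge, and apply Lemma~\ref{lmm:shallow}. The resulting tree has depth $O(\log\Phi)$. With probability $1-O(1/n)$, it is admissible and its cost is at most
\[ B:=n\log(2+2c^2)+2n=O(n/\alpha). \]
Build the sketch of Section~\ref{sec:sketch} with this tree and this budget, using fresh randomness. By Section~\ref{sec:estimation}, it is correct with probability $1-O(1/n)$. The size bound~\eqref{eq:size} is enforced by discarding, so it always holds. The estimation time is $O(kR\log\Phi)$, and the sketching time is
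\[ O(n^{1+\alpha}\log\Phi+nd\log n+\epsilon^{-2}n\log n). \]
Finally, $nd\log n$ is $O(nd\log d)$ if $d\geq n^{\alpha/2}$, and is $O(n^{1+\alpha})$ otherwise.
\end{proof}

\section{\texorpdfstring{$\ell_p$}{lp}-Metrics}\label{sec:lp}

For other norms we skip the projection and scale the points up, which makes the grids finer.

\begin{proof}[Proof of Theorem~\ref{thm:lp}]
Take the tree of Lemma~\ref{lmm:mst}, with stretches below $2$. Annotate it once by the vectors $y_i=\epsilon^{-1}d^{1/p}x_i$, where $d^{1/\infty}=1$. On query $i,j$, return $\epsilon d^{-1/p}\norm Z_p$, with $Z$ from Lemma~\ref{lmm:path}. For every choice of shifts we have $\norm{Z-(y_i-y_j)}_p\leq d^{1/p}\delta_{ij}$, so the error is at most $\epsilon\delta_{ij}$.

For an edge $e=uv$, H\"older's inequality gives $\frac1d\norm{y_u-y_v}_1\leq\delta_{uv}/\epsilon<2^{\ell(e)+1}/\epsilon$. By Lemma~\ref{lmm:code} and concavity, its $d$ codes have expected total length at most $13d\log(2+2/\epsilon)$. Hence some choice of shifts gives an annotation of $O(nd\log(1/\epsilon))$ bits. The tree and its levels take another $O(n\log n+n\log\log\Phi)$ bits.
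\end{proof}

\section{Lower bounds}\label{sec:lower}

We follow the counting argument of~\cite{IW22}; related constructions appear in~\cite{AK17,LN17}. We adjust the instances so that their distances lie in $[1,\Phi]$ for every $\Phi\geq2$. This is the only place where we use the Johnson--Lindenstrauss theorem.

\begin{theorem}[\cite{JL84}]\label{thm:jl}
There is a constant $C$ such that, if $\epsilon\leq1/2$ and $d\geq C\epsilon^{-2}\log n$, then any $n$ points in Euclidean space can be mapped into $\R^d$ so that every squared distance is multiplied by a factor in $[1,1+\epsilon]$.
\end{theorem}

\begin{proof}[Proof of Theorem~\ref{thm:main}(b)]
Every instance has at least one correct sketch. So if no sketch is correct for two members of a family of $M$ instances, some sketch has $\Omega(\log M)$ bits. We give one family for each term of the bound. Increasing $\epsilon$ by a constant factor only makes the problem easier, so we may assume that $d\geq C\epsilon^{-2}\log n$ and $\epsilon\leq1/20$.

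\emph{First term.}
Let $r=\lfloor n/2\rfloor$ and $q=\lfloor(10\epsilon)^{-2}\rfloor$, so that $q\geq4$ and $r/q\geq n^{2\gamma}$. For each $i$ with $r<i\leq n$, choose any set $J_i\subset[r]$ of size $q$. With $e_1,\ldots,e_n$ the standard basis of $\R^n$, let
\[ z_j=e_j\quad(j\leq r),\qquad z_i=e_i+\frac1{\sqrt q}\sum_{j\in J_i}e_j\quad(i>r). \]
For $j\leq r<i$, the squared distance $\norm{z_i-z_j}^2$ is $3$ if $j\notin J_i$, and is $3-2/\sqrt q\leq3-20\epsilon$ if $j\in J_i$. All squared distances among the $n$ points lie in $[2,4]$. Apply Theorem~\ref{thm:jl} and divide by $\sqrt2$, to get an instance in $\R^d$ with distances in $[1,2]$. A correct sketch of it satisfies
\begin{align*}
2\widetilde E_{ij}^2&\geq3(1-\epsilon)^2\geq3-6\epsilon&&\text{if }j\notin J_i,\\
2\widetilde E_{ij}^2&\leq(3-20\epsilon)(1+\epsilon)^3\leq3-8\epsilon&&\text{if }j\in J_i .
\end{align*}
It therefore determines all the sets $J_i$. Here $M=\binom rq^{n-r}$, so
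\[ \log M\geq\tfrac n2\,q\log(r/q)\geq\gamma nq\log n=\Omega(\epsilon^{-2}n\log n). \]

\emph{Second term.}
Let $N=\lfloor\log\Phi\rfloor$. If $N<2n$, then $n\log\log\Phi=O(n\log n)$, and the first term covers it. Otherwise, on a line, let $x_1=0$ and let $x_2,\ldots,x_n$ be any distinct elements of $\{2,4,\ldots,2^N\}$. All distances lie in $[1,\Phi]$. Since $\epsilon<1/3$, the estimate $\widetilde E_{1i}$ determines $x_i$. Here $M\geq(N/2)^{n-1}$, so $\log M=\Omega(n\log\log\Phi)$.
\end{proof}

\end{document}
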